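\documentclass[preprint,12pt]{elsarticle}
\usepackage[margin=25mm]{geometry}
\usepackage{amsmath,amssymb,amsthm}
\usepackage{hyperref}

\newtheorem{theorem}{Theorem}[section]
\newtheorem{lemma}[theorem]{Lemma}
\theoremstyle{definition}
\newtheorem{definition}[theorem]{Definition}
\newtheorem{question}[theorem]{Question}

\newcommand{\GG}{\mathbb{G}}
\newcommand{\ZZ}{\mathbb{Z}}
\newcommand{\FF}{\mathbb{F}}
\newcommand{\CC}{\mathbb{C}}
\newcommand{\tr}{\operatorname{tr}}

\begin{document}

\begin{frontmatter}
\title{On the quantum chromatic number of generalized Hadamard graphs:\\ a short proof}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{abstract}
The quantum chromatic number measures how many colors two entangled players need to win the graph coloring game. Cao, Feng, Huang, Yang and Zhang proved that, under suitable conditions on the length $n$, generalized Hadamard graphs over cyclic groups and finite fields have quantum chromatic number $n$ and exponentially large chromatic number. We give a short proof of this result, which extends it to all finite abelian groups.

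For the quantum statement, one vanishing character sum bounds the eigenvalues of weight at most $n/2$, and a crude use of Parseval's identity bounds the rest. For the classical statement, a substitution of blocks for letters replaces the construction of intersection patterns. We also derive the accompanying bounds for Hamming graphs.
\end{abstract}
\end{frontmatter}

\section{Introduction}

Two players who share entanglement can win certain games with certainty, although classical players cannot do so without communicating. In the \emph{graph coloring game}, each player is shown a vertex of a graph $G$ and names one of $r$ colors. The answers must agree on equal vertices and differ on adjacent ones. Classical players have a perfect strategy exactly when $r\ge\chi(G)$. The least $r$ for which entangled players have one is the \emph{quantum chromatic number} $\chi_Q(G)$ \cite{avis,cameron}.

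The standard example of a large gap is the Hadamard graph $\varOmega_n$, the orthogonality graph on $\{\pm1\}^n$ with $4\mid n$. Avis et al.\ \cite{avis} gave a quantum $n$-coloring, and Man\v{c}inska and Roberson \cite{mr} showed that $n$ colors are necessary. By a theorem of Frankl and R\"odl \cite{fr}, $\chi(\varOmega_n)$ is exponential in $n$.

Cao, Feng, Huang, Yang and Zhang \cite{cao} extended these facts to larger alphabets. Let $\GG$ be an abelian group of order $q\ge2$, and let $q\mid n$. A word in $\GG^n$ is \emph{balanced} if it contains every element of $\GG$ exactly $n/q$ times. The \emph{generalized Hadamard graph} $\varOmega_n^{(\GG)}$ joins two words of $\GG^n$ when their difference is balanced. The central result of \cite{cao} is that $\chi_Q(\varOmega_n^{(\ZZ_q)})=n$ whenever $(q-1)n/q$ is even and $n$ is large in terms of $q$.

Related graphs over $\ZZ_4$ were then studied by Ning, Koolen and Zhang \cite{nkz}. Recently, Zeiss \cite{zeiss} removed the assumption that $n$ is large for cyclic groups. His proof turns the eigenvalue problem into a counting problem, which is developed and solved in \cite[Sections 3--5]{zeiss}. Our aim is to prove the theorem of \cite{cao} as directly as possible.

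Like the earlier proofs, ours starts from two general bounds. A \emph{modulus-one orthogonal representation} of rank $k$ assigns to each vertex a vector in $\CC^k$ with entries of modulus one, so that adjacent vertices receive orthogonal vectors.

\begin{lemma}[\cite{cameron}]\label{lem:upper}
If $G$ has a modulus-one orthogonal representation of rank $k$, then $\chi_Q(G)\le k$.
\end{lemma}

\begin{lemma}[\cite{cameron,ew}]\label{lem:lower}
The number $\chi_Q(G)$ is at least the clique number of $G$. If $G$ is $D$-regular with minimum eigenvalue $\tau<0$, then also $\chi_Q(G)\ge 1+D/|\tau|$.
\end{lemma}

\subsection{Our Contributions}

\noindent\textbf{Part I: Generalized Hadamard Graphs.}

Call a positive multiple $n$ of $q$ \emph{admissible} for $\GG$ if the entries of a balanced word sum to zero, that is, if $\frac nq\sum_{g\in\GG}g=0$. For $\ZZ_q$ this says that $(q-1)n/q$ is even. For $\FF_q$ it is automatic when $q>2$, and it says that $4\mid n$ when $q=2$.

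\begin{theorem}[Exact values]\label{thm:quantum}
Let $\GG$ be an abelian group of order $q\ge 2$, and let $q\mid n$.
\begin{enumerate}
\item If $n$ is admissible and $2^{n/2}\ge(n+1)^{q+1}$, then $\chi_Q(\varOmega_n^{(\GG)})=n$.
\item If $n$ and $q$ are prime powers, then $\chi_Q(\varOmega_n^{(\FF_q)})=n$.
\end{enumerate}
\end{theorem}

The inequality in the first part holds for all $n\ge N(q)$, with $N(q)=O(q\log q)$. Thus Theorem~\ref{thm:quantum} contains \cite[Theorem 1.8]{cao}. The work lies in the following lemma.

\begin{lemma}\label{lem:eig}
Let $n$ be admissible for $\GG$, with $2^{n/2}\ge(n+1)^{q+1}$, and let $S$ be the set of balanced words. Then the minimum eigenvalue of $\varOmega_n^{(\GG)}$ is $-|S|/(n-1)$.
\end{lemma}

For $\ZZ_q$, the proof in \cite{cao} uses a reciprocity law to express the eigenvalues through a power of the circulant determinant. It then treats five cases, using a permanent estimate and Stirling's formula. We work with the character sums themselves, and need neither these tools nor a reduction to a counting problem. The identity that gives $\chi_Q\le n$ also gives a recursion for the eigenvalues, and this recursion carries the sharp constant $1/(n-1)$ from weight $2$ up to weight $n/2$. The remaining eigenvalues have exponentially large multiplicity, so they are small compared with the degree.

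Both ingredients have earlier sources. For bijections, that is, for $n=q$, the recursion is due to Eberhard, Manners and Mrazovi\'c \cite{emm}, who used it inductively to bound sparse Fourier coefficients; see also \cite[Section 4]{eberhard}. The multiplicity bound is the trace method of \cite{cao}. Our contribution is the observation that these two steps alone prove Lemma~\ref{lem:eig}.

The next theorem contains \cite[Theorem 1.9]{cao}. Together with Theorem~\ref{thm:quantum}, it gives the exponential separation.

\begin{theorem}[Exponential chromatic numbers]\label{thm:classical}
For every abelian group $\GG$ of order $q\ge2$ there is $\varepsilon>0$ such that $\chi(\varOmega_n^{(\GG)})\ge(1+\varepsilon)^n$ for all sufficiently large admissible $n$.
\end{theorem}

The proof in \cite{cao} quotes two theorems of Frankl and R\"odl: one on forbidden distances, for $\FF_q$, and one on forbidden intersection patterns, for $\ZZ_q$. We need only the first. The homomorphism used in \cite{cao} for $\FF_q$ adapts to every group once its source alphabet is reduced to two or three letters.

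\medskip
\noindent\textbf{Part II: Hamming Graphs.}

The Hamming graph $H(n,q,d)$ joins two $q$-ary words of length $n$ when they differ in exactly $d$ places. For completeness we also derive \cite[Theorems 1.3 and 1.7]{cao}. This part follows the strategy of \cite{cao} with shorter computations, and Part I does not depend on it. Put
\[
\theta=(q-1)n-qd,\qquad
U=\tfrac12qd\bigl(2(q-1)n-(q-2)-qd\bigr),
\]
and let $R(n)$ be the positive root of $z^2-(q-2)z-(q-1)n$. Let $H_q$ be the $q$-ary entropy function, and let
\[
\gamma(t)=\tfrac1q\Bigl(q-1-(q-2)t-2\sqrt{(q-1)t(1-t)}\Bigr).
\]

\begin{theorem}[Bounds for Hamming graphs]\label{thm:hamming}
Let $q\ge2$, $1\le d\le n$ and $G=H(n,q,d)$.
\begin{enumerate}
\item If $\theta\le0$, then $\chi_Q(G)\le qd$.
\item If $0<\theta\le R(n)$, then $\chi_Q(G)\le U$.
\item If $d=\delta n$ with $0<\delta<\frac{q-1}q$ fixed, then $\chi_Q(G)\le q^{H_q(\gamma(\delta))n+o(n)}$.
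\end{enumerate}
Assume further that $d$ is even when $q=2$.
\begin{enumerate}
\item[4.] If $\theta\le-1$, then $\chi_Q(G)\ge qd/|\theta|$.
\item[5.] If $0\le\theta\le R(n-1)-1$ and $n$ is large in terms of $q$, then $\chi_Q(G)\ge U\big/\bigl(U-(q-1)^2\binom n2\bigr)$.
\end{enumerate}
\end{theorem}

Section~\ref{sec:pre} collects standard facts. Theorems~\ref{thm:quantum}, \ref{thm:classical} and \ref{thm:hamming} are proved in Sections~\ref{sec:quantum}, \ref{sec:classical} and \ref{sec:hamming}, respectively. Section~\ref{sec:remarks} discusses the hypotheses.

\section{Preliminaries}\label{sec:pre}

\subsection{Quantum coloring for graphs}

\begin{definition}[\cite{cameron}]
A \emph{quantum $r$-coloring} of $G$ is a family of orthogonal projectors $P_{v,\alpha}$ on some $\CC^k$, $k\ge1$, indexed by vertices $v$ and colors $\alpha\in\{1,\dots,r\}$. It must satisfy $\sum_\alpha P_{v,\alpha}=I$ for every $v$, and $P_{u,\alpha}P_{v,\alpha}=0$ for adjacent $u,v$. The least possible $r$ is $\chi_Q(G)$.
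\end{definition}

We recall standard proofs of the two general bounds.

\begin{proof}[Proof of Lemma~\ref{lem:upper}]
Let $\rho$ be the representation and $\zeta=e^{2\pi i/k}$. Consider the vectors $k^{-1/2}(\zeta^{\alpha j}\rho(v)_j)_{j=1}^k$ for $1\le\alpha\le k$. For fixed $v$ they form an orthonormal basis. For fixed $\alpha$, adjacent vertices give orthogonal vectors. The projectors onto these vectors form a quantum $k$-coloring.
\end{proof}

\begin{proof}[Proof of Lemma~\ref{lem:lower}]
Take a quantum $r$-coloring on $\CC^k$. If $C$ is a clique, then $\sum_{v\in C}P_{v,\alpha}\preceq I$ for each $\alpha$, and summing over $\alpha$ gives $|C|\le r$.

For the second bound, let $V$ be the vertex set, $A$ the adjacency matrix and $J$ the all-one matrix. Then $B=A-\tau I-\frac{D-\tau}{|V|}J$ is positive semidefinite, as is each Gram matrix $(\tr P_{u,\alpha}P_{v,\alpha})_{u,v}$. The matrices $Q_\alpha=\sum_vP_{v,\alpha}$ sum to $|V|I$, so $\sum_\alpha\tr Q_\alpha^2\ge|V|^2k/r$ by Cauchy--Schwarz. Hence
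\[
0\le\sum_{\alpha,u,v}B_{uv}\tr(P_{u,\alpha}P_{v,\alpha})
=-\tau|V|k-\frac{D-\tau}{|V|}\sum_\alpha\tr Q_\alpha^2
\le|V|k\Bigl(|\tau|-\frac{D+|\tau|}{r}\Bigr).\qedhere
\]
\end{proof}

\subsection{Characters and eigenvalues}

A character of $\GG^n$ is a tuple $\varphi=(\varphi_1,\dots,\varphi_n)$ of characters of $\GG$, evaluated by $\varphi(x)=\prod_j\varphi_j(x_j)$. Its \emph{weight} is the number of nontrivial entries. For a nonempty set $S=-S\subseteq\GG^n\setminus\{0\}$, put
\[
\mu(\varphi)=\frac1{|S|}\sum_{x\in S}\varphi(x).
\]
The characters form an eigenbasis of the Cayley graph with connection set $S$, and $\varphi$ has the real eigenvalue $|S|\mu(\varphi)$. Clearly $|\mu(\varphi)|\le1$. Parseval's identity reads
\begin{equation}\label{eq:parseval}
\sum_\varphi\mu(\varphi)^2=\frac{q^n}{|S|}.
\end{equation}

\section{Quantum chromatic number of generalized Hadamard graphs}\label{sec:quantum}

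In this section $S$ is the set of balanced words. A nontrivial character $\psi$ of $\GG$ sums to zero over $\GG$, so
\begin{equation}\label{eq:vanish}
\psi(x_1)+\dots+\psi(x_n)=0\qquad\text{for every }x\in S.
\end{equation}

\subsection{Minimum eigenvalue}

\begin{proof}[Proof of Lemma~\ref{lem:eig}]
Permuting the entries of $\varphi$ does not change $\mu(\varphi)$. By admissibility, neither does multiplying all entries by one character. We may therefore assume that the trivial character is a most frequent entry, and that the nontrivial entries are $\varphi_1,\dots,\varphi_w$. If $w=0$, then $\mu(\varphi)=1$. We show that $|\mu(\varphi)|\le1/(n-1)$ otherwise.

\smallskip
\noindent\textbf{Case 1: $1\le w\le n/2$.}
Take $\psi=\varphi_w$ in \eqref{eq:vanish}, multiply by $\prod_{i<w}\varphi_i(x_i)$, and average over $S$. By symmetry, each of the last $n-w+1$ terms contributes $\mu(\varphi)$. Thus
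\begin{equation}\label{eq:rec}
(n-w+1)\,\mu(\varphi)=-\sum_{j=1}^{w-1}
\mu(\varphi_1,\dots,\varphi_j\varphi_w,\dots,\varphi_{w-1},1,\dots,1).
\end{equation}
For $w=1$ this gives $\mu(\varphi)=0$. For $w=2$ it gives $|\mu(\varphi)|\le1/(n-1)$, with $\mu(\varphi)=-1/(n-1)$ when $\varphi_2=\overline{\varphi_1}$. For $w\ge3$, each character on the right has weight $w-1$ or $w-2$, which is positive. Since $w-1\le n-w+1$, the bound follows by induction on $w$.

\smallskip
\noindent\textbf{Case 2: $w>n/2$.}
Let $r_0\ge r_1\ge\dots\ge r_{q-1}$ be the frequencies of the characters of $\GG$ in $\varphi$, so that $r_0=n-w$. The number of distinct rearrangements of $\varphi$ is
\[
\prod_{i=1}^{q-1}\binom{r_0+\dots+r_i}{r_i}\ge\prod_{i=1}^{q-1}\binom{2r_i}{r_i}\ge2^w>2^{n/2}.
\]
Sorting the words of $\GG^n$ by their letter frequencies gives at most $(n+1)^{q-1}$ classes, of which $S$ is the largest. So \eqref{eq:parseval} yields
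\[
2^{n/2}\mu(\varphi)^2\le q^n/|S|\le(n+1)^{q-1}.
\]
By the hypothesis on $n$, we get $|\mu(\varphi)|\le1/(n+1)$.
\end{proof}

\subsection{Exact values}

\begin{proof}[Proof of Theorem~\ref{thm:quantum}]
Fix a nontrivial character $\psi$ of $\GG$. By \eqref{eq:vanish}, the map $x\mapsto(\psi(x_1),\dots,\psi(x_n))$, also used in \cite{cao}, is a modulus-one orthogonal representation. Hence $\chi_Q(\varOmega_n^{(\GG)})\le n$. In the first part, Lemmas~\ref{lem:lower} and~\ref{lem:eig} give the matching bound $1+(n-1)=n$.

In the second part, $n$ and $q$ are powers of the same prime, so there is an additive surjection $T:\FF_n\to\FF_q$. Consider the $n$ words $(T(ab))_{b\in\FF_n}$ with $a\in\FF_n$. They are the rows of a classical generalized Hadamard matrix \cite{drake}. If $a\ne a'$, then $(a-a')b$ runs through $\FF_n$ as $b$ does, so the difference of the two words is balanced. The words therefore form a clique of size $n$, and Lemma~\ref{lem:lower} applies.
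\end{proof}

\section{Chromatic number of generalized Hadamard graphs}\label{sec:classical}

We use the forbidden distance theorem of Frankl and R\"odl.

\begin{theorem}[{\cite[Theorem 1.10]{fr}}]\label{thm:fr}
For every integer $k\ge2$ and every $0<\eta<1/2$ there is $c\in(0,1)$ with the following property. If $m$ is sufficiently large and $\eta m<d<(1-\eta)m$, with $d$ even when $k=2$, then every independent set of $H(m,k,d)$ has at most $(k-c)^m$ vertices.
\end{theorem}

The next lemma adapts the construction of \cite[Section 5.2]{cao}, which uses all scalar multiplications of $\FF_q$.

\begin{lemma}\label{lem:hom}
Let $\sigma_1,\dots,\sigma_k:\GG\to\GG$ be maps that fix $0$ and whose pairwise differences are bijections. Let $n=qd$ and $m=\lfloor n/(q-1)\rfloor$. Then there is a graph homomorphism $H(m,k,d)\to\varOmega_n^{(\GG)}$.
\end{lemma}

\begin{proof}
Replace each letter $i$ by the block $(\sigma_i(g))_{g\ne0}$, and pad with zeros to length $n$. The difference of two distinct blocks lists each nonzero element of $\GG$ once. So if two words differ in $d$ places, the difference of their images contains each nonzero element $d$ times. Its other $n-(q-1)d=d$ entries are zero.
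\end{proof}

\begin{proof}[Proof of Theorem~\ref{thm:classical}]
Write $n=qd$, and let $\sigma_1(g)=0$ and $\sigma_2(g)=g$. If $d$ is even, take $k=2$. If $d$ is odd, then admissibility and $2\sum_g g=0$ give $\sum_g g=0$. In this case take $k=3$, with the following third map.
\begin{itemize}
\item For $\ZZ_q$, the order $q$ is odd, and we take $\sigma_3(g)=-g$.
\item For $\FF_q$, we have $q>2$, and we take $\sigma_3(g)=\lambda g$ with $\lambda\ne0,1$.
\item For other groups, which are not covered in \cite{cao}, we use Paige's theorem \cite{paige}: a finite abelian group whose elements sum to zero has a permutation $\pi$ such that $g\mapsto g+\pi(g)$ is also a permutation. We take $\sigma_3(g)=g+\pi(g)-\pi(0)$.
\end{itemize}
In Lemma~\ref{lem:hom} we have $m\ge n/q$ and $d/m\to(q-1)/q$. For large $n$, Theorem~\ref{thm:fr} therefore applies with $\eta=1/(2q)$, and
\[
\chi(\varOmega_n^{(\GG)})\ge\chi(H(m,k,d))\ge\Bigl(\frac{k}{k-c}\Bigr)^{n/q}.\qedhere
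\]
\end{proof}

\section{Quantum chromatic number of some Hamming graphs}\label{sec:hamming}

Now let $S\subseteq\ZZ_q^n$ consist of the words with exactly $d$ nonzero entries. We recall the basic properties of Krawtchouk polynomials; see \cite{delsarte,lev}. For $x\in S$, the sum of $\varphi(x)$ over all characters of weight $w$ is the integer
\[
K_w(d)=[z^w](1-z)^d(1+(q-1)z)^{n-d}.
\]
There are $K_w(0)=(q-1)^w\binom nw$ such characters, and each has $\mu(\varphi)=f_w:=K_w(d)/K_w(0)$. The counterpart of \eqref{eq:rec} is the three-term recurrence
\begin{equation}\label{eq:three}
\theta f_w=(q-1)(n-w)f_{w+1}+(q-2)wf_w+wf_{w-1}.
\end{equation}
In particular, $K_1(d)=\theta$ and $2K_2(d)=\theta^2-(q-2)\theta-(q-1)n$. Also $U=K_2(0)-K_2(d)$.

\subsection{Orthogonal representations}

\begin{proof}[Proof of Theorem~\ref{thm:hamming}, parts 1--3]
Suppose that $K_w(d)\le0$. Map $x$ to the list of values $\varphi(x)$ over all $\varphi$ of weight $w$, followed by $-K_w(d)$ ones. Adjacent words receive orthogonal vectors, so
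\begin{equation}\label{eq:ham-upper}
\chi_Q(G)\le K_w(0)-K_w(d)\le2K_w(0).
\end{equation}
Taking $w=1$ and $w=2$ proves parts 1 and 2.

For part 3 we use a ratio argument as in \cite{mrrw}. If $\sin^2\beta=\frac{q-1}q$ with $0<\beta<\pi/2$, then $\gamma(\sin^2\alpha)=\sin^2(\beta-\alpha)$ for $0\le\alpha\le\beta$. Thus $\gamma$ is a decreasing involution of $[0,\frac{q-1}q]$. Fix $t$ with $\gamma(\delta)<t<\frac{q-1}q$. Then $\gamma(t)<\delta$, that is,
\begin{equation}\label{eq:gap}
q-1-q\delta-(q-2)t<2\sqrt{(q-1)t(1-t)}.
\end{equation}
Suppose that $f_w>0$ throughout $tn-\sqrt n\le w\le tn$, and put $s_w=f_w/f_{w-1}$. When $w-1$ and $w+1$ lie in this range, \eqref{eq:three} becomes
\[
(q-1)\Bigl(1-\frac wn\Bigr)s_{w+1}+\frac wn\,s_w^{-1}=q-1-q\delta-(q-2)\frac wn.
\]
Both terms on the left are positive, so $s_{w+1}$ and $s_w^{-1}$ are bounded independently of $n$. For large $n$, the AM--GM inequality and \eqref{eq:gap} give $s_{w+1}\le(1-c)s_w$ with a fixed $c>0$. These bounds cannot hold for $\sqrt n-O(1)$ consecutive indices when $n$ is large. Hence $K_w(d)\le0$ for some $w\le tn$, and \eqref{eq:ham-upper} gives $\chi_Q(G)\le2q^{H_q(t)n}$. Finally, let $t$ decrease to $\gamma(\delta)$.
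\end{proof}

\subsection{Minimum eigenvalue}

\begin{proof}[Proof of Theorem~\ref{thm:hamming}, parts 4 and 5]
Brouwer et al.\ \cite[Theorem 1.4]{bcim} proved that $\min_wf_w=f_1$ when $\theta\le-1$, with $d$ even if $q=2$. As in \cite{cao}, part 4 follows at once from this and Lemma~\ref{lem:lower}.

For part 5 it suffices to show that $\min_wf_w=f_2$. Substituting $z=\theta+1$ into the quadratic that defines $R(n-1)$ turns the hypothesis into
\begin{equation}\label{eq:lloyd}
1+\theta+K_2(d)\le0.
\end{equation}
Hence $f_2<0\le f_1$. Multiplying \eqref{eq:three} by $K_w(0)$ and summing over $w=0,1,2$ gives
\[
3K_3(0)(f_3-f_2)=-qd\bigl(1+\theta+K_2(d)\bigr)\ge0.
\]
Moreover, $|K_2(d)|\ge\sqrt n/2$. This follows from \eqref{eq:lloyd} if $\theta\ge\sqrt n/2$, and from the formula for $K_2(d)$ otherwise. So $f_2^2\ge c_qn^{-3}$ for some $c_q>0$.

It remains to treat $w\ge4$. If $q=2$, then $f_w=f_{n-w}$, so we may assume $w\le n/2$. For every fixed $q$ and large $n$, unimodality now gives $K_w(0)\ge K_4(0)$. Since $\theta=O(\sqrt n)$, the local limit theorem for the binomial distribution gives $q^n/|S|=O(\sqrt n)$. By \eqref{eq:parseval}, $f_w^2=O(n^{-7/2})$, which is less than $f_2^2$ for large $n$.
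\end{proof}

\section{Concluding remarks}\label{sec:remarks}

\paragraph{Admissibility}
If $n$ is not admissible, all balanced words have the same sum $h$, an element of order two. Summing coordinates then maps $\varOmega_n^{(\GG)}$ homomorphically to the perfect matching with edges $\{g,g+h\}$. So the graph is bipartite, as Zeiss \cite{zeiss} showed for cyclic groups, and admissibility cannot be dropped.

\paragraph{Short lengths}
Our proof covers the range stated in \cite{cao}, but it does not reach the short lengths settled for cyclic groups in \cite{zeiss}. The size of $n$ matters only in Case 2 of the proof of Lemma~\ref{lem:eig}, whereas the recursion \eqref{eq:rec} holds for every positive weight and determines $\mu$.

\begin{question}
Can the bound $|\mu(\varphi)|\le1/(n-1)$, for all $n$ and all $\varphi$ whose entries are not all equal, be deduced directly from \eqref{eq:rec}?
\end{question}

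\end{document}
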